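\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{bishopjones}{The Bishop--Jones theorem}
\newtheorem*{lavrentiev}{Lavrentiev's theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}^1_\infty}
\newcommand{\BMOA}{\mathrm{BMOA}}
\newcommand{\Aut}{\operatorname{Aut}}
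\newcommand{\dist}{\operatorname{dist}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\osc}{\operatorname{osc}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{$\mathrm{BMOA}$ and universal coverings of arbitrary plane domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a universal covering of an arbitrary hyperbolic domain $\Omega\subset\C$. We prove that $\log F'\in\BMOA(\D)$ if and only if $\Omega$ has big pieces of chord-arc subdomains. This extends both the theorem of Bishop and Jones on simply connected domains and the theorems of Huo--Zinsmeister and Matsuzaki--Tao on Denjoy domains. We also determine the Garsia seminorm: up to absolute constants, $1+\|\log F'\|_*^2$ is the supremum of the expected number of steps of a random walk on the maximal starlike subdomains of $\Omega$. For a Denjoy domain with homogeneity constant $\theta$ we deduce that $c\log(1/\theta)\le 1+\|\log F'\|_*^2\le C/\theta$, and that the inverse image of a line has length at most $C(1+\|\log F'\|_*^2)$. All three bounds have optimal order.
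\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A domain $\Omega\subset\C$ is hyperbolic if it omits at least two points of $\C$. In this paper $\Omega$ is any such domain, $F\colon\D\to\Omega$ is a universal covering with group $G$, and $d(w)=\dist(w,\partial\Omega)$. Boundaries are taken in $\C$, $\length$ is one-dimensional Hausdorff measure, and $\omega(w,Y,U)$ is the harmonic measure of $Y\cap\partial U$ in $U$ at $w$. We ask for which domains $\log F'$ belongs to $\BMOA(\D)$, and how large its Garsia seminorm $\|\log F'\|_*$ is.

A rectifiable Jordan curve is \emph{$L$-chord-arc} if any two of its points $z,z'$ bound a subarc of length at most $L|z-z'|$. Adapting the terminology of \cite{AHMMT}, we say that $\Omega$ has \emph{big pieces of chord-arc subdomains} if there is $L\ge1$ such that for every $w\in\Omega$ there is a Jordan domain $U\subset\Omega$ with $L$-chord-arc boundary and
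\begin{equation}\label{eq:pieces}
D\bigl(w,d(w)/L\bigr)\subset U,\qquad \length(\partial U)\le L\,d(w),\qquad \length(\partial U\cap\partial\Omega)\ge d(w)/L .
\end{equation}

\begin{bishopjones}[{\cite[Theorem~4]{BJ}}]
If $\Omega$ is simply connected, then $\log F'\in\BMOA(\D)$ if and only if $\Omega$ has big pieces of chord-arc subdomains.
\end{bishopjones}

The answer is also known for a class of infinitely connected domains. Let $E\subsetneq\R$ be a closed set with at least two points. The \emph{homogeneity constant} of the Denjoy domain $\Omega=\C\setminus E$ is
\[
\theta(E)=\inf_{x\in E,\ r>0}\frac{|E\cap(x-r,x+r)|}{2r}\in[0,1/2],
\]
and $E$ is \emph{Carleson-homogeneous} when $\theta(E)>0$. Huo and Zinsmeister \cite{HZ} gave a sufficient condition for $\log F'\in\BMOA(\D)$ in terms of a fundamental domain of $G$, and verified it when $\theta(E)>0$. Matsuzaki and Tao \cite[Theorem~1.1]{MT} proved the converse for sets $E$ containing
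\[
E_0=(-\infty,-1]\cup[1,\infty).
\]
Their proof uses the symmetry of $\Omega$ and Fern\'andez's theorem \cite{Fe} on the Hayman--Wu property. As they point out, it gives no explicit lower bound for $\theta(E)$.

We remove all assumptions on $\Omega$, and we find the optimal relation between the constants. Both results are tied to the following quantity. For $w\in\Omega$ let
\[
U_w=\{z\in\Omega:[w,z]\subset\Omega\}
\]
be the part of $\Omega$ visible from $w$. It is the largest subdomain that is starlike with respect to $w$. Put $X_0=w$ and, as long as $X_k\in\Omega$, choose $X_{k+1}\in\partial U_{X_k}$ according to $\omega(X_k,\cdot,U_{X_k})$. Let $\nu$ be the first index with $X_\nu\in\partial\Omega$, with $\nu=\infty$ if there is none, and set
\[
N(w)=\Ex_w\nu\in[1,\infty].
\]
Thus an observer watches a Brownian particle and moves to its position whenever it goes out of sight, and $N(w)$ is the expected number of positions that the observer needs. The process is a variant of Muller's walk on spheres \cite{Mu}. Starlike regions are used for another purpose in the algorithm of \cite{SMGC}.

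\begin{theorem}\label{thm:main}
Let $F$ be a universal covering of a hyperbolic domain $\Omega\subset\C$. The following conditions are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Omega$ has big pieces of chord-arc subdomains.
\item $\log F'\in\BMOA(\D)$.
\item $N$ is bounded on $\Omega$.
\item There is $L\ge1$ such that every $w\in\Omega$ lies in a Jordan domain $U\subset\Omega$ with $\length(\partial U)\le L\,d(w)$ and $\omega(w,\partial\Omega,U)\ge1/L$.
\item $(1-|z|^2)^3|S_F(z)|^2\,dxdy$ is a Carleson measure, where $S_F$ is the Schwarzian derivative.
\end{enumerate}
\end{theorem}

The equivalence (ii)$\Leftrightarrow$(v) is known for every locally univalent analytic function; see \cite{GNR} and \cite[Theorem~5.8]{MT}. For simply connected domains, condition (iv) also comes from \cite{BJ}. To our knowledge, (iii) is new even in that case. Its equivalence with (ii) follows from a two-sided estimate at each base point. For a locally univalent analytic function $f$ in $\D$, write
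\[
Q(f)=\|\log f'-\log f'(0)\|_{H^2}^2\in[0,\infty].
\]

\begin{theorem}\label{thm:norm}
There are absolute constants $c,C>0$ such that every universal covering $F$ of every hyperbolic domain $\Omega\subset\C$ satisfies
\begin{equation}\label{eq:norm}
c\,N(F(0))\le1+Q(F)\le C\,N(F(0)).
\end{equation}
Consequently $1+\|\log F'\|_*^2$ is comparable to $\sup_\Omega N$, with absolute constants.
\end{theorem}

Uniform perfectness is not assumed here, and the Bloch seminorm does not enter the constants. The upper bound comes from a topological estimate, which shows that $\arg F'$ has bounded oscillation on the lift of a starlike subdomain. For the lower bound we show that each step of the walk either ends on $\partial\Omega$ with a definite probability or contributes a definite amount to the variance of $\log F'$.

Theorem~\ref{thm:norm} allows us to transfer estimates from starlike domains to $\Omega$, one step at a time. This gives inequalities of Hayman--Wu type and of Lavrentiev type. Let $\Hc(Y)$ be the infimum of the sums of the radii of countable families of open disks covering $Y$.

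\begin{theorem}\label{thm:length}
Let $F$ be a universal covering of a hyperbolic domain $\Omega\subset\C$, and let $w=F(0)$. The following hold with an absolute constant $C$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\length(F^{-1}(\mathcal C))\le C(1+Q(F))$ for every circle or line $\mathcal C$.
\item If $Y\subset\partial\Omega$ is a Borel set and $\omega(w,Y,\Omega)>0$, then
\[
\Hc(Y)\ge d(w)\exp\Bigl(-\frac{C(1+Q(F))}{\omega(w,Y,\Omega)}\Bigr).
\]
\end{enumerate}
\end{theorem}

For Denjoy domains with $E\supset E_0$, \cite[Theorems~1.2 and~1.3]{MT} give the bound $C(1+\|\log F'\|_{\mathcal B})^2(1+Q(F))$ for the real line, where $\|\cdot\|_{\mathcal B}$ is the Bloch seminorm, and the bound $C(1+\|\log F'\|_*)^4$ for all circles and lines. Part (a) removes the Bloch factor and lowers the exponent from $4$ to $2$, which is optimal by Example~\ref{ex:cores}. It also shows that the Hayman--Wu property, that is, a uniform bound for these lengths over all lines and coverings, is necessary for (ii) in every domain. This property cannot be added to Theorem~\ref{thm:main}, since all simply connected domains have it \cite{HW}.

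For Denjoy domains we obtain the following result, which needs no normalization of $E$.

\begin{theorem}\label{thm:denjoy}
Let $F$ be a universal covering of a Denjoy domain $\C\setminus E$. Then
\begin{equation}\label{eq:denjoy}
c\log\frac1{\theta(E)}\le1+\|\log F'\|_*^2\le\frac{C}{\theta(E)}
\end{equation}
with absolute constants $c,C>0$. Each inequality can be reversed, up to an absolute factor, along a sequence of sets $E\supset E_0$ with $0<\theta(E)\to0$.
\end{theorem}

In contrast, we do not determine the optimal relation between $\|\log F'\|_*$ and the constant $L$ in \eqref{eq:pieces}. Our proof only bounds each in terms of the other.

After the preliminaries in Section~\ref{sec:prelim}, we estimate $\arg F'$ in Section~\ref{sec:argument} and prove Theorem~\ref{thm:norm} in Section~\ref{sec:norm}. Theorems~\ref{thm:main} and~\ref{thm:length} are proved in Sections~\ref{sec:chordarc} and~\ref{sec:length}. Section~\ref{sec:denjoy} treats Denjoy domains and gives the two extremal examples.

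The letters $c$ and $C$ stand for positive constants that may vary between occurrences. They are absolute unless stated otherwise, and $\asymp$ denotes comparability with such constants.

\section{Preliminaries}\label{sec:prelim}

The classical results used below can be found in \cite{Du,Ga} for Hardy spaces, in \cite{GM} for conformal maps and harmonic measure, and in \cite{Ba} for Brownian motion.

\subsection{Hardy norms}

Let $m$ be normalized arclength on $\T=\partial\D$, let $\Hp$ be the upper half-plane, and let $\sigma_a(z)=(a-z)/(1-\overline az)$. The Garsia seminorm is
\[
\|\varphi\|_*=\sup_{a\in\D}\|\varphi\circ\sigma_a-\varphi(a)\|_{H^2}.
\]
It is finite exactly on $\BMOA(\D)$, and it dominates $\|\varphi\|_{\mathcal B}=\sup(1-|z|^2)|\varphi'(z)|$. If $T$ is a M\"obius transformation without poles in $\D$, then $\log T'-\log T'(0)=-2\log(1-\alpha z)$ with $|\alpha|\le1$, so $Q(T)\le2\pi^2/3$. The chain rule therefore gives
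\begin{equation}\label{eq:garsia}
1+\|\log F'\|_*^2\asymp1+\sup_{T\in\Aut(\D)}Q(F\circ T).
\end{equation}

Let $V\subsetneq\C$ be simply connected, let $\phi\colon\D\to V$ be a Riemann map with $\phi(0)=a$, and let $f$ be analytic in $V$. We set $v(f,a,V)=\|f\circ\phi-f(a)\|_{H^2}^2$. If $Z$ is Brownian motion and $\tau_V$ is its exit time from $V$, the Littlewood--Paley identity reads
\begin{equation}\label{eq:LP}
v(f,a,V)=2\,\Ex_a\int_0^{\tau_V}|f'(Z_t)|^2\,dt .
\end{equation}
In particular, $v(f,a,V)$ increases with $V$.

\subsection{Starlike and chord-arc domains}

Let $g$ map $\D$ conformally onto a domain that is starlike with respect to $g(0)=0$. Then $\Re(zg'/g)>0$, and the Herglotz formula gives $\log\bigl(g(z)/(zg'(0))\bigr)=-2\int_\T\log(1-\overline\zeta z)\,d\mu(\zeta)$ with a probability measure $\mu$. Hence
\begin{equation}\label{eq:starlike}
|\arg g'-\arg g'(0)|\le\frac{3\pi}2,\qquad Q(g)\le\frac{9\pi^2}{2}.
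\end{equation}

For a nonempty compact set $A\subset\T$ and $0<s\le1/2$, define
\[
S_s(A)=\bigcup_{\zeta\in A,\ 0\le t<1}D\bigl(t\zeta,s(1-t)\bigr).
\]
This domain satisfies $\partial S_s(A)\cap\T=A$ and is starlike with respect to every point of $D(0,s)$. Its boundary is thus a Lipschitz graph in polar coordinates. In particular, the boundary is $C(s)$-chord-arc, and any $z,z'\in S_s(A)$ are joined in $S_s(A)$ by a path of length at most $C(s)|z-z'|$. By the \emph{maximal theorem} we mean that for $f\in H^p$, $0<p<\infty$, the supremum of $|f|$ over $S_{1/2}(\{\zeta\})$ has $L^p(m)$ norm at most $C_p\|f\|_{H^p}$.

\begin{lavrentiev}[{see \cite[Chapter~VII]{GM}}]
Let $U$ be a Jordan domain with $L$-chord-arc boundary, let $w\in U$, and let $Y\subset\partial U$ be a Borel set. If both $\dist(w,\partial U)$ and $\length(Y)$ are at least $\length(\partial U)/L$, then $\omega(w,Y,U)\ge c(L)>0$.
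\end{lavrentiev}

\subsection{Lifts and Brownian motion}

In this subsection $F\colon\Delta\to\Omega$ is a universal covering, where $\Delta$ is $\D$ or $\Hp$. The hyperbolic density $\lambda_\Omega$ has curvature $-1$, and $\lambda_\Omega\le2/d$ by the Schwarz lemma.

Let $U\subset\Omega$ be simply connected and $F(a)\in U$. The \emph{lift of $U$ at $a$} is the component $V$ of $F^{-1}(U)$ containing $a$. It is mapped conformally onto $U$. By path lifting, a path in $U$ converges to a point of $\Omega$ if and only if its lift converges to a point of $\Delta$. Therefore
\begin{equation}\label{eq:lift}
\omega(F(a),\partial\Omega,U)=\omega(a,\partial\Delta,V).
\end{equation}
We write $V_a$ for the lift of $U_{F(a)}$ at $a$, and we put $p(w)=\omega(w,\partial\Omega,U_w)$.

Let $W$ be Brownian motion started at $w$, with exit time $\tau\le\infty$ from $\Omega$. Let $\tau_0=0$. If $\tau_k<\tau$, let $\tau_{k+1}$ be the first time after $\tau_k$ at which $W$ leaves $U_{W_{\tau_k}}$. These are stopping times, since $\{(w,z):z\in U_w\}$ is open, and they are finite almost surely. We realize the walk as $X_k=W_{\tau_k}$.

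\begin{lemma}\label{lem:sum}
Let $F(a)=w$, and for $k<\nu$ let $a_k$ be the position at time $\tau_k$ of the lift of $W$ that starts at $a$. For every analytic function $f$ in $\Delta$,
\begin{equation}\label{eq:sum}
\Ex_w\sum_{k<\nu}v(f,a_k,V_{a_k})=v(f,a,\Delta),\qquad \Ex_w\sum_{k<\nu}p(X_k)\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Since $|X_{k+1}-X_k|\ge d(X_k)$, the sequence $X_k$ cannot converge to a point of $\Omega$. Hence the intervals $[\tau_k,\tau_{k+1})$, $k<\nu$, partition $[0,\tau)$. By conformal invariance and path lifting, the lift of $W|_{[0,\tau)}$ is a time change of a Brownian motion run until it leaves $\Delta$. Its piece over $[\tau_k,\tau_{k+1})$ starts at $a_k$ and ends on leaving $V_{a_k}$. The first formula now follows from \eqref{eq:LP} and the strong Markov property. The second expectation equals $\sum_k\Prob_w(\nu=k+1)$.
\end{proof}

\section{The argument of the derivative}\label{sec:argument}

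\subsection{Lifts of disks}

The first lemma is a form of J\o rgensen's theorem \cite{Jo}. We recall the argument because we need the statement for lifts.

\begin{lemma}\label{lem:convex}
Every lift of a Euclidean disk $D\subset\Omega$ is hyperbolically convex.
\end{lemma}

\begin{proof}
By exhaustion we may assume that $\overline D\subset\Omega$. Apply a M\"obius transformation taking $D$ to $\Hp$. The image of $\Omega$ is the complement in the sphere of a compact subset $K$ of the lower half-plane. Let $\lambda$ be its hyperbolic density, and let $K'$ be the reflection of $K$ in $\R$. On $\Hp\setminus K'$ consider $u(z)=\log\lambda(z)-\log\lambda(\overline z)$. This function tends to $0$ at $\R\cup\{\infty\}$ and to $-\infty$ at $K'$. Its Laplacian $\lambda(z)^2-\lambda(\overline z)^2$ is positive wherever $u>0$. Hence $u\le0$, and $\partial_y\log\lambda\le0$ on $\R$. This says that $\partial D$ has nonnegative geodesic curvature with respect to the inner normal. A lift of $D$ is thus a smooth, locally convex Jordan domain in the hyperbolic plane, and so it is convex.
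\end{proof}

\begin{lemma}\label{lem:ray}
For every $a\in\D$ there is a geodesic ray $\ell_a$ from $a$ to $\T$ on which $|\arg F'-\arg F'(a)|\le5\pi/2$.
\end{lemma}

\begin{proof}
Let $w=F(a)$, and let $V$ be the lift of $D(w,d(w))$ at $a$. Define $\psi\colon\D\to V$ by $F(\psi(z))=w+d(w)z$. By Lemma~\ref{lem:convex}, the image of $\chi=\sigma_a\circ\psi$ is starlike with respect to $\chi(0)=0$. We have
\[
F'(\psi(z))\,\sigma_a'(\chi(z))\,\chi'(z)=d(w),
\]
and $|\arg\sigma_a'-\arg\sigma_a'(0)|\le\pi$. By \eqref{eq:starlike}, the required inequality holds throughout $V$. The closure of $F(V)$ meets $\partial\Omega$, so $V$ is not relatively compact in $\D$. Being open and convex, $V$ contains a geodesic ray from $a$.
\end{proof}

\subsection{The winding estimate}

We combine these rays with the secant argument of Hopf \cite{Ho}.

\begin{lemma}\label{lem:winding}
Let $\alpha\colon[0,1]\to\D$ be a simple $C^1$ arc from $a$ to $b$ with $\alpha'\ne0$. Then
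\[
|\arg F'(b)-\arg F'(a)|\le11\pi+\osc_{[0,1]}\arg(F\circ\alpha)' .
\]
\end{lemma}

\begin{proof}
If $\ell_a$ meets $\ell_b$, the left-hand side is at most $5\pi$. Otherwise let $t_0$ be the last time at which $\alpha$ lies on $\ell_a$, and let $t_1$ be the first later time at which it lies on $\ell_b$. Put $a'=\alpha(t_0)$ and $b'=\alpha(t_1)$. The function
\[
\Phi(s,t)=\frac{\alpha(t)-\alpha(s)}{t-s},\qquad\Phi(t,t)=\alpha'(t),
\]
is continuous and zero-free on the triangle $t_0\le s\le t\le t_1$, so it has a continuous argument there.

For $t_0<t\le t_1$, the point $\alpha(t)$ avoids the subray of $\ell_a$ that starts at $a'$. The map $\sigma_{a'}$ takes this subray to a radius, and $a'-z=\sigma_{a'}(z)(1-\overline{a'}z)$. Hence $\arg\Phi(t_0,t)$ has oscillation at most $2\pi+\pi$. In the same way, $\arg\Phi(s,t_1)$ has oscillation at most $3\pi$. It follows that $|\arg\alpha'(t_1)-\arg\alpha'(t_0)|\le6\pi$, and the chain rule gives
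\[
|\arg F'(b')-\arg F'(a')|\le6\pi+\osc_{[0,1]}\arg(F\circ\alpha)'.
\]
By Lemma~\ref{lem:ray}, replacing $a',b'$ with $a,b$ costs at most $5\pi$.
\end{proof}

\begin{proposition}\label{prop:monotone}
Let $g$ map $\D$ conformally onto a subdomain of $\Omega$, let $F(a)=g(0)$, and let $V$ be the lift of $g(\D)$ at $a$. Then
\[
v(\log F',a,V)\le C(1+Q(g)).
\]
In particular, $v(\log F',a,V_a)\le C$ for all $a\in\D$.
\end{proposition}

\begin{proof}
Let $\phi=(F|_V)^{-1}\circ g$ and $f=\log F'\circ\phi-\log F'(a)$. Lemma~\ref{lem:winding}, applied to $\alpha(t)=\phi(tz)$, gives
\[
|\Im f(z)|\le11\pi+2\max_{0\le t\le1}|\log g'(tz)-\log g'(0)|.
\]
Since $f(0)=0$, we have $\int|f(r\zeta)|^2dm=2\int|\Im f(r\zeta)|^2dm$. The first assertion follows from the maximal theorem, and the second from \eqref{eq:starlike}.
\end{proof}

\section{The Hardy norm and the number of steps}\label{sec:norm}

\subsection{A compactness lemma}

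For the lower bound in \eqref{eq:norm} it is convenient to work in $\Hp$. The next lemma replaces a Bloch bound. The use of an annulus around a nearest boundary point follows Beardon and Pommerenke \cite{BP}.

\begin{lemma}\label{lem:compact}
Let $F\colon\Hp\to\Omega$ be a universal covering with $F(i)=i$ and $\log F'(i)=0$. Then $d(i)\le2$. If $d(i)|F''(i)|\le1/2$, then $d(i)\ge c_0$ for an absolute constant $c_0>0$, and on each compact subset of $\Hp$ the function $|\log F'|$ has a bound depending only on that subset.
\end{lemma}

\begin{proof}
Write $d=d(i)$. Since $\lambda_\Omega(i)=1$, we have $d\le2$. Choose $\xi\in\partial\Omega$ with $|i-\xi|=d$, and suppose that $\Omega$ contains the annulus $\{e^{-9}d<|u-\xi|<e^9d\}$. By lifting, there is an analytic map $h\colon D(0,9)\to\Hp$ with $h(0)=i$ and $F(h(s))=\xi+(i-\xi)e^s$. A branch of $\log\bigl((F-\xi)/(i-\xi)\bigr)$ on $\Hp$ is a left inverse of $h$, so $h$ is univalent. Bieberbach's inequality gives
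\[
|1-(i-\xi)F''(i)|=\Bigl|\frac{h''(0)}{h'(0)}\Bigr|\le\frac49,
\]
contrary to $d|F''(i)|\le1/2$.

The annulus therefore contains a point $b\notin\Omega$. The function $f=(F-\xi)/(b-\xi)$ omits $0$ and $1$, and $|f(i)|\le e^9$. By Schottky's theorem, $f$ and $f'$ have uniform bounds on compact sets. Since $|f'(i)|\ge e^{-9}/d$, we obtain $d\ge c_0$. Moreover $|F'|\le2e^9|f'|$, and the Borel--Carath\'eodory inequality gives the bound for $|\log F'|$.
\end{proof}

\subsection{One step of the walk}

\begin{proposition}\label{prop:step}
Let $F\colon\Hp\to\Omega$ be a universal covering. Then, for every $a\in\Hp$,
\[
p(F(a))+v(\log F',a,V_a)\ge c .
\]
\end{proposition}

\begin{proof}
After affine changes of both variables, we may assume that $a=F(a)=i$ and that $\varphi=\log F'$ vanishes at $i$. Put $q=v(\varphi,i,V_i)$ and $\varepsilon=1/100$.

The domain $V_i$ contains the lift of $D(i,d(i))$ at $i$, and the monotonicity of $v$ gives $d(i)|F''(i)|\le\sqrt q$. We may assume that $q\le1/4$, so that Lemma~\ref{lem:compact} applies. By Koebe's theorem $V_i\supset D(i,c_0/4)$, and hence $|\varphi|\le\sqrt q$ on $D(i,c_0/8)$. By Lemma~\ref{lem:compact} and Vitali's convergence theorem, there is an absolute constant $q_0>0$ such that $q\le q_0$ implies
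\[
|\varphi(x+iy)|<\varepsilon\qquad(|x|\le1,\ 1/10\le y\le2).
\]
We may assume that this holds. Let $K$ be the set of points $x+iy$ with $|x|\le1$, $0<y\le2$ and $|\varphi(x+iy)|\ge\varepsilon$. Define
\[
f(x)=\sup\Bigl(\{0\}\cup\Bigl\{t-\frac{|x-s|}2:s+it\in K\Bigr\}\Bigr),\qquad S=\{x+iy:|x|<1,\ f(x)<y<2\}.
\]
The function $f$ is $1/2$-Lipschitz, $0\le f\le1/10$, and $|\varphi|<\varepsilon$ on $S$. For $u\in D(i,1/4)$ and $|x|\le1$ we have $\Im u>f(x)+|\Re u-x|/2$. Thus $S$ is starlike with respect to each such $u$.

We first show that $S\subset V_i$. The function $h(z)=F(z)-z$ satisfies $h(i)=0$ and $|h'|\le2\varepsilon$ on $S$. Let $z\in S$, $0\le t<1$ and $z_t=i+t(z-i)$. The disk $D(z_t,(1-t)/4)$ lies in $S$, and its image contains $D(F(z_t),(1-t)/5)$. Moreover,
\[
\bigl|F(z_t)-\bigl(i+t(F(z)-i)\bigr)\bigr|\le|h(z_t)-h(z)|+(1-t)|h(z)|\le4\sqrt2\,\varepsilon(1-t)<\frac{1-t}5 .
\]
Therefore $[i,F(z)]\subset\Omega$. This proves that $F(S)\subset U_i$, and $S\subset V_i$ follows because $S$ is connected.

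Next consider the sets
\[
A=\{x:|x|\le1/2,\ f(x)=0\},\qquad Y=\{x:|x|<1,\ f(x)>0,\ |\varphi(x+if(x))|\ge\varepsilon/2\}.
\]
Let $|x|\le1/2$ and $f(x)>0$. The supremum defining $f(x)$ is attained at a point $z=s+it\in K$. Then $|x-s|<2t\le1/5$, and the Lipschitz condition gives $f(s)=t$. The disk of radius $t/2$ about $z'=s+2it$ lies in $S$, so $|\varphi'(z')|\le2\varepsilon/t$. Consequently the covering
\[
u\longmapsto i+\frac{F(s+2tu)-F(z')}{2tF'(z')}
\]
has second derivative of modulus at most $4\varepsilon$ at $i$, and Lemma~\ref{lem:compact} applies to it. We obtain $|\varphi'|\le C/t$ on $D(z,t/2)$. Since $|\varphi(z)|\ge\varepsilon$, the set $Y$ contains $(s-ct,s+ct)$. Thus $Y$ has density at least $c$ in $(x-3t,x+3t)$. The weak type inequality for the Hardy--Littlewood maximal function now gives $1-|A|\le C|Y|$, and so $|A|+|Y|\ge c$.

Let $Y'$ be the graph of $f$ over $Y$. Lavrentiev's theorem applies to $S$ with absolute constants and gives $\omega(i,A,S)+\omega(i,Y',S)\ge c$. Since $S\subset V_i$, the first term is at most $p(i)$ by \eqref{eq:lift}. The second is at most $4\varepsilon^{-2}v(\varphi,i,S)\le4\varepsilon^{-2}q$.
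\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Let $w=F(0)$. Lemma~\ref{lem:sum} and Proposition~\ref{prop:monotone} give
\[
Q(F)=\Ex_w\sum_{k<\nu}v(\log F',a_k,V_{a_k})\le CN(w).
\]
As $N(w)\ge1$, this proves the upper bound. For the lower bound, let $T\colon\D\to\Hp$ be a M\"obius transformation with $T(0)=i$, and set $F_1=F\circ T^{-1}$. We apply Proposition~\ref{prop:step} to $F_1$ at each step and sum by \eqref{eq:sum}:
\[
cN(w)\le1+v(\log F_1',i,\Hp)\le1+2Q(F)+2Q(T)\le C(1+Q(F)).
\]
The last assertion of the theorem follows from \eqref{eq:garsia}.
\end{proof}

\section{Chord-arc subdomains}\label{sec:chordarc}

\subsection{From subdomains to BMOA}

\begin{proposition}\label{prop:sufficient}
Let $K\ge0$ and $\delta>0$. Suppose that for every $w\in\Omega$ there is a conformal map $g$ of $\D$ into $\Omega$ with $g(0)=w$, $Q(g)\le K$ and $\omega(w,\partial\Omega,g(\D))\ge\delta$. Then $\|\log F'\|_*^2\le C(1+K)/\delta$.
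\end{proposition}

\begin{proof}
Let $\varphi=\log F'$. For $0<r<1$ the function
\[
u_r(a)=2\,\Ex_a\int_0^{\tau_\D}|\varphi'(Z_t)|^2\,\mathbf 1_{\{|Z_t|<r\}}\,dt
\]
is bounded on $\D$. Given $a$, take the map $g$ for $w=F(a)$, and stop $Z$ when it leaves the lift of $g(\D)$ at $a$. By \eqref{eq:lift}, it is then on $\T$ with probability at least $\delta$. Proposition~\ref{prop:monotone} and the strong Markov property give
\[
u_r(a)\le C(1+K)+(1-\delta)\sup u_r .
\]
Hence $\sup u_r\le C(1+K)/\delta$. Let $r\to1$ and use \eqref{eq:LP}.
\end{proof}

\begin{proof}[Proof of \textup{(iv)}$\Rightarrow$\textup{(ii)} in Theorem~\ref{thm:main}]
Constants in this proof depend on $L$. Let $w$ and $U$ be as in (iv), and let $g\colon\D\to U$ be a Riemann map with $g(0)=w$. Beurling's estimate gives
\[
1/L\le\omega(w,\partial\Omega,U)\le C\bigl(\dist(w,\partial U)/d(w)\bigr)^{1/2},
\]
so $|g'(0)|\ge c\,d(w)$. Since $2\pi\|g'\|_{H^1}=\length(\partial U)$, the function $h=g'/g'(0)$ satisfies $\|h\|_{H^1}\le C$. As $\log|h|$ has mean zero on circles about $0$, its $L^1$ norms on them are at most $2\|h\|_{H^1}$. Kolmogorov's theorem on conjugate functions yields $\|\log h\|_{H^{1/2}}\le C$.

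By the maximal theorem there is a compact set $A\subset\T$ such that $m(A)\ge1/(2L)$, $g(A)\subset\partial\Omega$, and $|\log h|\le C$ on $S=S_{1/2}(A)$. Let $\chi\colon\D\to S$ be a Riemann map fixing $0$. Then $Q(g\circ\chi)\le C$ by \eqref{eq:starlike}, and $\omega(w,\partial\Omega,g(S))\ge\omega(0,A,S)\ge c$ by Lavrentiev's theorem. Proposition~\ref{prop:sufficient} now applies.
\end{proof}

\subsection{From BMOA to subdomains}

Assume (ii) and fix $w\in\Omega$. By \eqref{eq:garsia}, there is $B<\infty$ such that $\|\log F'\|_*\le B$ for all universal coverings of $\Omega$. We choose one with $F(0)=w$ and apply a similarity to $\Omega$, so that $\varphi=\log F'$ vanishes at $0$. In this subsection, constants may depend on $B$, but not on $w$. The Bloch bound gives $\Re F'>0$ on a disk $D(0,c)$, so $F$ is injective there. Hence
\begin{equation}\label{eq:normalized}
c\le d(w)\le1,\qquad|\gamma(0)|\ge c\quad(\gamma\in G\setminus\{\mathrm{id}\}).
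\end{equation}

We need a sawtooth domain on which $F$ is bi-Lipschitz. We first work on $\T$, adapting the selection argument of Jones \cite{Jn}. Radial limits are denoted by $F^*$.

\begin{lemma}\label{lem:selection}
Let $A_0\subset\T$ be a Borel set with $m(A_0)\ge\delta>0$. There are $\Lambda=\Lambda(B,\delta)$ and a compact set $A\subset A_0$ with $m(A)\ge1/\Lambda$ such that
\[
\sup_{0\le t<1}|\varphi(t\zeta)|\le\Lambda,\qquad|F^*(\zeta)-F^*(\zeta')|\ge\frac{|\zeta-\zeta'|}{\Lambda}\qquad(\zeta,\zeta'\in A).
\]
\end{lemma}

\begin{proof}
By the maximal theorem there is $M=M(B,\delta)$ such that $\sup_t|\varphi(t\zeta)|\le M$ outside a set of measure $\delta/4$. The limit $F^*(\zeta)$ exists wherever this bound holds. Put $\eta=e^{-2M}/100$.

For $n\ge2$, divide $\T$ into $2^n$ half-open arcs of length $h_n=2\pi2^{-n}$, numbered cyclically. Call such an arc $I$ \emph{bad} if there is a point $z_I$ with
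\[
\dist(z_I,I)\le3h_n,\qquad|z_I|\le1-\eta h_n,\qquad|\varphi'(z_I)|>\frac1{4h_n}.
\]
By subharmonicity, the integral of $|\varphi'|^2(1-|z|^2)$ over $D(z_I,\eta h_n/2)$ is then at least $c\eta^3h_n$. Points of this disk satisfy $\eta h_n/2\le1-|z|\le\dist(z,I)\le4h_n$, so the overlap of these disks is bounded in terms of $\eta$. The integral over $\D$ is at most $\pi B^2$. Thus the total length of the bad arcs of all generations is at most $C(B,\delta)$. We obtain $k=k(B,\delta)$ and a set $A_1\subset A_0$ with $m(A_1)\ge\delta/2$, each point of which satisfies $\sup_t|\varphi(t\zeta)|\le M$ and lies in at most $k$ bad arcs.

For each $n$, choose a residue class modulo $4$ uniformly and independently. Remove from $A_1$ all bad arcs of generation $n$ whose numbers are not in the chosen class. Each point survives with probability at least $4^{-k}$. For some choice of the classes, the surviving set therefore contains a compact set $A$ with $m(A)\ge4^{-k}\delta/4$.

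Let $\zeta,\zeta'\in A$ be distinct, and choose $n\ge2$ so that their arc distance lies in $(h_n,2h_n]$. The numbers of the arcs of generation $n$ containing them are different modulo $4$. Hence one of these arcs, say the one containing $\zeta$, is not bad. Put $z=(1-\eta h_n)\zeta$ and $z'=(1-\eta h_n)\zeta'$. Then $h_n/2\le|z-z'|\le2h_n$, and $|\varphi-\varphi(z)|\le1/2$ on $[z,z']$. It follows that
\[
|F(z)-F(z')|\ge(2-e^{1/2})|F'(z)||z-z'|\ge e^{-M}h_n/6 .
\]
Both $|F^*(\zeta)-F(z)|$ and $|F^*(\zeta')-F(z')|$ are at most $e^M\eta h_n=e^{-M}h_n/100$. Thus $|F^*(\zeta)-F^*(\zeta')|\ge e^{-M}|\zeta-\zeta'|/16$.
\end{proof}

The map $F$ need not be injective on a sawtooth domain over $A$, or even on one radius ending in $A$. To overcome this we use the Ford domain
\[
\mathcal F=\{z\in\D:|\gamma'(z)|<1\text{ for all }\gamma\in G\setminus\{\mathrm{id}\}\},
\]
on which $F$ is injective by the chain rule. The first part of the next proof is a standard argument about its boundary; compare \cite{Po}.

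\begin{lemma}\label{lem:ford}
There are a compact set $A_0\subset\T$ and $s\in(0,1/2]$ such that $m(A_0)\ge c$, $s\ge c$ and $S_s(A_0)\subset\mathcal F$.
\end{lemma}

\begin{proof}
Let $P=\{\zeta\in\T:|\gamma'(\zeta)|\le1\text{ for all }\gamma\in G\}$, and let $A$ be given by Lemma~\ref{lem:selection} for the whole circle. By the Bloch bound, $F'$ is bounded in each Stolz angle at a point of $A$, so $F^*$ is a nontangential limit there. If $\zeta$ and $\gamma(\zeta)$ both lie in $A$, then $F^*(\gamma(\zeta))=F^*(\zeta)$, and hence $\gamma(\zeta)=\zeta$. The sets $\gamma(A)$, $\gamma\in G$, are therefore disjoint up to countable sets, and $\int_A\sum_\gamma|\gamma'|\,dm\le1$.

For almost every $\zeta\in A$, the maximum of $|\gamma'(\zeta)|$ over $G$ is thus attained. A maximizing element satisfies $|\gamma'(\zeta)|\ge1$ and, by the chain rule, $\gamma(\zeta)\in P$. Partition almost all of $A$ into Borel sets $A_\gamma$ on which $\gamma$ is maximizing. Then
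\[
m(P)\ge\sum_\gamma m(\gamma(A_\gamma))\ge m(A)\ge c .
\]
Put $\kappa=m(P)/4$. Let $A_0$ consist of the points of $P$ whose arc distance from every component $J$ of $\T\setminus P$ is at least $\kappa\length(J)$. Then $m(A_0)\ge m(P)-2\kappa\ge c$.

For $\gamma\ne\mathrm{id}$ we have $|\gamma'(z)|=R^2/|z-b|^2$, where $b=1/\overline{\gamma^{-1}(0)}$ and $R^2=|b|^2-1$. By \eqref{eq:normalized}, $R\le C$. The arc $\T\cap D(b,R)$ misses $P$ and has half-length $\beta=\arctan R$, and $|b|=1/\cos\beta$. Hence, for $\zeta\in A_0$,
\[
\Re(\overline\zeta b)\le\frac{\cos(\beta+2\kappa\beta)}{\cos\beta}\le1-R\sin(2\kappa\beta)\le1-cR^2 .
\]
Using $R\le C$ again, we find for $0\le t<1$ that
\[
|t\zeta-b|^2-R^2\ge(1-t)^2+2ctR^2\ge2s\bigl((1-t)^2+R^2\bigr),
\]
where $s\in(0,1/2]$ depends only on $B$. This implies $|t\zeta-b|\ge R+s(1-t)$. Therefore $|\gamma'|<1$ on $S_s(A_0)$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}$\Rightarrow$\textup{(i)} in Theorem~\ref{thm:main}]
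Apply Lemma~\ref{lem:selection} to the set $A_0$ of Lemma~\ref{lem:ford}, and put $S=S_{s/2}(A)$. For every $z\in S$ we have $D(z,s(1-|z|)/3)\subset\mathcal F$, and there is $\zeta\in A$ with $|z-\zeta|\le2(1-|z|)$. The Bloch bound gives $|\varphi|\le C$ on $S$. Thus $F$ is $C$-Lipschitz on $S$, and $|F(z)-F^*(\zeta)|\le C(1-|z|)$.

Let $z,z'\in S$ with $y=1-|z|\ge1-|z'|$. Since $F$ is injective on $\mathcal F$, Koebe's theorem gives
\[
|F(z)-F(z')|\ge c\min\{|z-z'|,y\}.
\]
Comparison with the corresponding points of $A$ gives
\[
|F(z)-F(z')|\ge c|z-z'|-Cy .
\]
We use the second estimate when $|z-z'|/y$ is large and the first otherwise. It follows that $F$ is bi-Lipschitz on $S$, and so extends to a bi-Lipschitz map of $\overline S$, with constants depending only on $B$.

Hence $U=F(S)$ is a Jordan domain with $C$-chord-arc boundary of length at most $C$, and it contains $D(w,c)$. By path lifting, $F^*(A)\subset\partial U\cap\partial\Omega$, and this set has length at least $c$. In view of \eqref{eq:normalized}, this proves \eqref{eq:pieces}.
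\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Lavrentiev's theorem gives (i)$\Rightarrow$(iv), so (i), (ii) and (iv) are equivalent. Theorem~\ref{thm:norm} gives (ii)$\Leftrightarrow$(iii), and (ii)$\Leftrightarrow$(v) is \cite[Theorem~5.8]{MT}.
\end{proof}

\section{Circles, lines and Hausdorff content}\label{sec:length}

In this section $w=F(0)$. By Theorem~\ref{thm:norm} we may assume that $N(w)<\infty$. Then $\nu<\infty$ almost surely, $X_\nu$ has distribution $\omega(w,\cdot,\Omega)$, and $\Omega$ has a Green function $\Gr_\Omega$. We normalize Green functions by $\Gr_\D(0,z)=\log(1/|z|)$.

\subsection{The length estimate}

The Hayman--Wu theorem states that $\length(g^{-1}(\mathcal C))\le C$ for every conformal map $g$ on $\D$ and every circle or line $\mathcal C$ \cite{HW}.

\begin{proof}[Proof of Theorem~\ref{thm:length}\textup{(a)}]
A change of variables and Myrberg's formula give, respectively,
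\begin{equation}\label{eq:myrberg}
\length(F^{-1}(\mathcal C))=\int_{\mathcal C\cap\Omega}\lambda_\Omega(x)\sum_{F(z)=x}\frac{1-|z|^2}2\,ds(x),\qquad
\Gr_\Omega(w,x)=\sum_{F(z)=x}\log\frac1{|z|}.
\end{equation}
Since $(1-|z|^2)/2\le\log(1/|z|)$ and $\lambda_\Omega\le2/d$, it suffices to bound $\int_{\mathcal C\cap\Omega}\Gr_\Omega(w,x)\,ds(x)/d(x)$ by $CN(w)$. Let $\mu$ be the restriction of the measure $ds(x)/d(x)$ to a compact subset of $\mathcal C\cap\Omega$.

Fix $z\in\Omega$, and let $g\colon\D\to U_z$ be a Riemann map with $g(0)=z$. For $x=g(\zeta)$, the Koebe estimates give
\[
d(x)\ge\frac14(1-|\zeta|^2)|g'(\zeta)|,\qquad|\zeta|\ge\min\Bigl\{\frac12,\frac{|x-z|}{16\,d(z)}\Bigr\}.
\]
The part of $\int_{U_z}\Gr_{U_z}(z,x)\,d\mu(x)$ with $|x-z|\ge d(z)/2$ is therefore at most $C\length(g^{-1}(\mathcal C))\le C$. On the remaining part, $d(x)\ge d(z)/2$ and $\Gr_{U_z}(z,x)\le\log(16\,d(z)/|x-z|)$, so it also contributes at most $C$.

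The potential $u=\int\Gr_\Omega(\cdot,x)\,d\mu(x)$ is bounded, and
\[
u(z)=\int_{U_z}\Gr_{U_z}(z,x)\,d\mu(x)+\Ex_z[u(X_1);\nu>1]\le C+\Ex_z[u(X_1);\nu>1].
\]
Iteration gives $u(w)\le C\sum_{j<k}\Prob_w(\nu>j)+\Prob_w(\nu>k)\sup u$. Letting $k\to\infty$, we obtain $u(w)\le CN(w)$. An exhaustion of $\mathcal C\cap\Omega$ completes the proof.
\end{proof}

\subsection{The content estimate}

For a finite nonzero positive measure $\mu$ on $\C$, set
\[
\Theta(z)=\sup_{r>d(z)}\frac{\mu(D(z,r))}r\qquad(z\in\overline\Omega).
\]
This function is positive and finite in $\Omega$.

\begin{lemma}\label{lem:growth}
For every $z\in\Omega$,
\[
\Ex_z\log^+\frac{\Theta(X_1)}{\Theta(z)}\le C,\qquad\Ex_z\log\Bigl(1+\frac{|X_1-z|}{d(z)}\Bigr)\le C .
\]
\end{lemma}

\begin{proof}
Let $g\colon\D\to U_z$ be a Riemann map with $g(0)=z$. Then $X_1$ is distributed as $g^*$ under $m$. We normalize so that $z=0$, $\log g'(0)=0$ and $\Theta(0)=1$. Thus $1/4\le d(0)\le1$, and $\mu(D(0,r))\le r$ for $r>1$. By \eqref{eq:starlike} and the maximal theorem, $M(\zeta)=\sup_t|\log g'(t\zeta)|$ satisfies $\int M\,dm\le C$. Since $|g^*|\le e^M$, the second inequality follows.

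For $\lambda\ge2$ let $A=\{M\le\log\lambda\}$. We claim that every disk $D(b,r)$ satisfies
\begin{equation}\label{eq:regular}
m\{\zeta\in A:g^*(\zeta)\in D(b,r)\}\le C\lambda^4r .
\end{equation}
We may assume that $r<1/2$. Choose a maximal $r$-separated family $\{\zeta_j\}$ in this set. The disks $D((1-r)\zeta_j,r/4)$ are disjoint. By Koebe's theorem, their images contain disjoint disks of radius $r/(16\lambda)$ centered in $D(b,2\lambda r)$. A comparison of areas shows that there are at most $C\lambda^4$ of them, which proves \eqref{eq:regular}.

If $\zeta\in A$ and $\Theta(g^*(\zeta))>\lambda^6$, then some disk $D(g^*(\zeta),r)$ has mass greater than $\lambda^6r$. Here $r<\lambda$, since otherwise the disk would lie in $D(0,2r)$. All these disks thus lie in $D(0,2\lambda)$, and the radii of a disjoint subfamily have sum at most $2\lambda^{-5}$. The Vitali covering lemma and \eqref{eq:regular} give
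\[
\Prob_z(\Theta(X_1)>\lambda^6)\le m\{M>\log\lambda\}+C/\lambda .
\]
Integration with respect to $d\lambda/\lambda$ proves the first inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}\textup{(b)}]
Summing the first inequality of Lemma~\ref{lem:growth} over the steps gives
\[
\Ex_w\log^+\frac{\Theta(X_\nu)}{\Theta(w)}\le\Ex_w\sum_{k<\nu}\log^+\frac{\Theta(X_{k+1})}{\Theta(X_k)}\le CN(w).
\]
Let the disks $D(z_j,r_j)$ cover $Y$, with $\sum r_j<\infty$, and take $\mu=\sum r_j\delta_{z_j}$. Then $\Theta\ge1$ on $Y$, while $\Theta(w)\le\sum r_j/d(w)$. Hence
\[
\omega(w,Y,\Omega)\log\frac{d(w)}{\sum r_j}\le CN(w),
\]
and Theorem~\ref{thm:norm} completes the proof.
\end{proof}

\begin{corollary}\label{cor:content}
There is an absolute constant $C_1$ such that $K\ge e^{C_1N(w)}$ implies
\[
\Hc\bigl(\partial\Omega\cap D(w,Kd(w))\bigr)\ge d(w)/K .
\]
\end{corollary}

\begin{proof}
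The numbers $R_k=d(w)+|X_k-w|$ satisfy $R_k\ge d(X_k)$, and therefore $R_{k+1}/R_k\le1+|X_{k+1}-X_k|/d(X_k)$. By Lemma~\ref{lem:growth}, $\Ex_w\log(R_\nu/d(w))\le CN(w)$. If $C_1$ is large, Markov's inequality shows that $\partial\Omega\cap D(w,Kd(w))$ has harmonic measure at least $1/2$. Apply Theorems~\ref{thm:length}(b) and~\ref{thm:norm}.
\end{proof}

\section{Denjoy domains}\label{sec:denjoy}

\subsection{The homogeneity constant}

\begin{proof}[Proof of \eqref{eq:denjoy}]
Let $w\in\Omega=\C\setminus E$, say with $\Im w\ge0$. Put $d=d(w)$, and let $x\in E$ be a nearest point to $w$. The domain $U_w$ contains $\Hp\cup D(w,d)$. Harnack's inequality and the Poisson formula give
\begin{equation}\label{eq:p-denjoy}
p(w)\ge\frac13\,\omega(w+id/2,E,\Hp)\ge\frac{|E\cap(x-d,x+d)|}{120\,d}\ge\frac{\theta(E)}{60}.
\end{equation}
By \eqref{eq:sum}, $N\le60/\theta(E)$.

Conversely, suppose that $N_*=\sup_\Omega N<\infty$, and put $K=e^{C_1N_*}$. For $x\in E$ and $r>0$, Corollary~\ref{cor:content} at the point $w=x+ir/K$ gives
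\[
|E\cap(x-r,x+r)|\ge2\,\Hc(E\cap D(w,r))\ge2r/K^2 .
\]
Thus $\log(1/\theta(E))\le2C_1N_*$. Both inequalities now follow from Theorem~\ref{thm:norm}.
\end{proof}

\subsection{Sharpness}

The following two examples complete the proof of Theorem~\ref{thm:denjoy}.

\begin{example}\label{ex:cantor}
Let $n\ge3$, let $K_n$ be the $n$th stage of the middle-third construction on $[-1,1]$, and let $E=E_0\cup K_n$. Then
\[
1+\|\log F'\|_*^2\asymp\log\frac1{\theta(E)}\asymp n .
\]
\end{example}

\begin{proof}
Taking $x=-5/9$ and $r=2/9$, we see that $\theta(E)\le(2/3)^{n-2}$. By \eqref{eq:denjoy} and Theorem~\ref{thm:norm}, it suffices to prove that $N\le Cn$.

If $d(z)\le3^{-n}$ or $d(z)\ge2$, the second inequality in \eqref{eq:p-denjoy} gives $p(z)\ge1/120$. By \eqref{eq:sum}, the expected number of steps starting at such points is at most $120$. The other points are covered by at most $Cn$ layers $\{r\le d<2r\}$ with $3^{-n}/2\le r\le1$.

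Fix such an $r$. Every point of $\{d<3r\}$ lies within distance $Cr$ of a similar copy of the Cantor set that is contained in $E$ and has diameter between $r$ and $3r$. The Cantor set is not polar, so Brownian motion from such a point hits $E$ within time $r^2$ with probability at least $c$. By the strong Markov property, the expected time spent in $\{d<3r\}$ before $\tau$ is at most $Cr^2$. On the other hand, a step that starts at a point $z$ of the layer first spends expected time $r^2/2$ in $D(z,r)\subset U_z\cap\{d<3r\}$. The expected number of steps starting in each layer is therefore at most $C$.
\end{proof}

For the upper bound we use a self-similar set in which a fraction $1/n$ of each interval is retained. The gaps are arranged so that Brownian motion reaches the retained part with probability $O(1/n)$.

Let $n\ge7$ be odd. For a compact interval $I$, let $T_I$ be the increasing affine map of $[-1,1]$ onto $I$, extended to a similarity of $\C$. The \emph{core} of $I$ is $P_I=T_I([-1/n,1/n])$, and its \emph{children} are the intervals
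\[
T_I\Bigl(\pm\Bigl[\frac1{2j},\frac1{2j-1}\Bigr]\Bigr),\qquad1\le j\le\frac{n-1}2 .
\]
Let $I^*$ be the union of the core and the children. The components of $I\setminus I^*$ are the \emph{gaps} of $I$. We call $[-1,1]$ and all its descendants \emph{standard intervals}.

\begin{example}\label{ex:cores}
Let $E$ be the complement in $\R$ of the gaps of all standard intervals, and let $F(0)=i$. Then $E\supset E_0$ and
\[
\length(F^{-1}(\R))\asymp1+\|\log F'\|_*^2\asymp\frac1{\theta(E)}\asymp n .
\]
\end{example}

\begin{proof}
By Theorem~\ref{thm:length}(a) and \eqref{eq:denjoy}, it suffices to show that $\theta(E)\ge c/n$ and $\length(F^{-1}(\R))\ge cn$.

We begin with the homogeneity constant. We have
\begin{equation}\label{eq:first-stage}
|I^*\cap(x-r,x+r)|\ge r/5\qquad(x\in I^*,\ 0<r\le|I|).
\end{equation}
Indeed, if $(x-r,x+r)$ contains no component of $I^*$, then the component through $x$ covers half of this interval. Otherwise every gap meeting the interval is adjacent to a component inside it, and a gap is at most twice as long as either of its neighbors.

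Let $x\in E$ and $r>0$. If $|x|\ge1$ or $r\ge2$, then $|E\cap(x-r,x+r)|\ge r$. Otherwise let $I$ be the smallest standard interval containing $x$ with $|I|\ge r/2$. The set $E$ contains all cores, so it has density at least $1/n$ in each standard interval. If all children of $I$ meeting $(x-r/2,x+r/2)$ are shorter than $r/2$, then \eqref{eq:first-stage} gives $|E\cap(x-r,x+r)|\ge r/(10n)$. If one of them has length at least $r/2$, it does not contain $x$, and so it has an endpoint in $(x-r/2,x+r/2)$. The lengths of its descendants with that endpoint decrease by the factor $4$. One of these standard intervals has length in $[r/8,r/2]$, and the same bound follows. Thus $\theta(E)\ge1/(20n)$.

For a standard interval $I$, the annulus $T_I(\{1/3<|z|<1/2\})$ lies in $\Omega$. Let $\Sigma_I=T_I(\{|z|=2/5\})$. We claim that
\begin{equation}\label{eq:core}
\omega(z,P_I,\Omega)\le C/n\qquad(z\in\Sigma_I).
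\end{equation}
By Harnack's inequality, it is enough to consider $z=T_I(2/5)$. The map $1/T_I^{-1}$ takes this point to $x_0=5/2$, the core to the part of the extended real line where $|x|\ge n$, and the children to the intervals $\pm[2j-1,2j]$. Let $E'$ be the image of $E$. Let $K_0\subset E$ be the Cantor set obtained from $[-1,1]$ by always passing to the two outermost children. It is not polar and does not depend on $n$. In each of the intervals $\pm[2j-1,2j]$, the set $E'$ contains a uniformly bi-Lipschitz image of $K_0$. Hence Brownian motion from any $x\in(-n,n)$ hits $E'$ before leaving $D(x,3)$ with probability at least an absolute constant $c_1\in(0,1)$.

Divide a Brownian path from $x_0$ into stages. Stage $j$ starts at $x_{j-1}\in\R$, leaves $D(x_{j-1},3)$, and then continues until it is on $\R$, at a point $x_j$. Conditionally on the past, $|x_j-x_{j-1}|\ge t$ has probability at most $C/t$. Let $k$ be the first index with $|x_k|\ge n-3$. One of the first $k$ stages has displacement at least $(n-6)/k$. The image of the core is not visited before stage $k$. If the path first meets $E'$ in that image, then the first $k-1$ stages must therefore avoid $E'$. By the strong Markov property, the probability of this event is at most
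\[
\sum_{k\ge1}k\,(1-c_1)^{k-2}\,\frac{Ck}{n-6}\le\frac Cn .
\]
This proves \eqref{eq:core}.

Let $J_I$ be the middle third of the gap $T_I((1/3,1/2))$. For $x\in J_I$, comparison with the annulus gives $\Gr_\Omega(\cdot,x)\ge c$ on $\Sigma_I$. By superharmonicity, Brownian motion from $i$ reaches $\Sigma_I$ before $E$ with probability at most $C\Gr_\Omega(i,x)$. Since $\Sigma_I$ separates $i$ from $P_I$, \eqref{eq:core} yields
\begin{equation}\label{eq:core-green}
\omega(i,P_I,\Omega)\le\frac Cn\,\Gr_\Omega(i,x)\qquad(x\in J_I).
\end{equation}

The children of $I$ have total length at most $\frac56|I|$, so the cores cover $E\cap(-1,1)$ up to a set of length zero. We know that $Q(F)<\infty$, because $\theta(E)>0$. By Theorem~\ref{thm:length}(b), the exceptional set has harmonic measure zero. Therefore
\[
\sum_I\omega(i,P_I,\Omega)=\omega(i,E\cap(-1,1),\Omega)\ge\omega\bigl(i,K_0,\C\setminus(E_0\cup K_0)\bigr)\ge c .
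\]

Finally, $\lambda_\Omega\ge c/|J_I|$ on $J_I$, since $\Omega$ omits both endpoints of the gap. Also $|z|\ge c$ on $F^{-1}(\R)$, since $i$ has positive hyperbolic distance from $(-1,1)$ in the larger domain $\C\setminus E_0$. Thus $\log(1/|z|)\le C(1-|z|^2)$ on $F^{-1}(\R)$. The intervals $J_I$ are disjoint, and \eqref{eq:myrberg} and \eqref{eq:core-green} give
\[
\length(F^{-1}(\R))\ge c\sum_I\frac1{|J_I|}\int_{J_I}\Gr_\Omega(i,x)\,dx\ge cn\sum_I\omega(i,P_I,\Omega)\ge cn .\qedhere
\]
\end{proof}

\end{document}
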